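# The Bieberbach conjecture in several complex variables is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bieberbach conjecture in several complex variables predicts the bound $m$ for the $m$-th Taylor term of the univalent maps produced by the normalized Loewner equation. We disprove its three standard forms: those of Gong and of Graham–Hamada–Kohr, and the version for the ball posed by Bracci and Roth. Each fails in dimension two for $m=3$. The predicted order of growth is also wrong. On the Euclidean ball of $\mathbb C^2$ there is no bound of the form $Cm$. For arbitrary norms the exact order is $m^2$, even for starlike maps.

## 1. Introduction

Let $B$ be the open unit ball of a norm on $\mathbb C^n$. A linear functional $\ell$ *supports* $z\neq0$ if $\|\ell\|=1$ and $\ell(z)=\|z\|$. Let $\mathcal M(B)$ be the set of holomorphic $h:B\to\mathbb C^n$ such that $h(0)=0$, $Dh(0)=I$, and $\operatorname{Re}\ell(h(z))\ge0$ whenever $\ell$ supports $z$.

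If $h_t\in\mathcal M(B)$ depends measurably on $t$, the Loewner equation
$$\dot v_t=-h_t(v_t),\qquad v_0=\mathrm{id},$$
defines univalent self-maps of $B$, and $f=\lim_{t\to\infty}e^tv_t$ exists and is univalent. These limits form the class $S^0(B)$, which contains all normalized starlike maps [GHK, GK]. Write $f=z+\sum_{m\ge2}P_m$, with $P_m$ homogeneous of degree $m$.

For $n=1$, $S^0$ is the classical class $S$. There Littlewood proved $|a_m|<em$, and de Branges proved $|a_m|\le m$ using Loewner's equation. In higher dimensions the existence theory of Loewner chains was developed in [ABHK, ABW], but the coefficient problem has remained open. It has three standard forms.

**(A)** (Gong [Go].) If $f$ is a normalized starlike map of the polydisc $\mathbb D^n$, then $\|P_m(w)\|_\infty\le m$ for $\|w\|_\infty=1$.

**(B)** (Graham, Hamada and Kohr [GHK].) For any norm, if $f$ is normalized starlike, or more generally $f\in S^0(B)$, then $|\ell(P_m(w))|\le m$ whenever $\ell$ supports the unit vector $w$.

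**(C)** (A question of Bracci and Roth [BR].) Let $\mathbb B^2$ be the Euclidean ball. Let $B_m$ be the supremum, over $f=(f_1,f_2)\in S^0(\mathbb B^2)$, of the modulus of the coefficient of $z_1^m$ in $f_1$. Is $B_m=m$?

**Previous results.** All three hold for $m=2$ [Po, Go, GHK]. For $m\ge3$ the bound has been proved under extra hypotheses, for example for maps of the form $g(z)z$ with $g$ scalar, or under restrictions on the lower-order terms; see [HKK, LWY] and their references. Statements (A) and (B) are still listed as conjectures in the 2026 paper [ASD].

In general, the growth theorem $\|f(z)\|\le\|z\|/(1-\|z\|)^2$ of [GHK] and Cauchy's estimate at radius $(m-1)/(m+1)$ give only
$$\|P_m(w)\|\le \frac{e^2}{4}(m+1)^2\qquad(\|w\|=1).\tag{1}$$

**New results.**

**Theorem 1.** There is a normalized starlike map of $\mathbb D^2$ with $\|P_3(w)\|_\infty>3.008$ at a point with $|w_1|=|w_2|=1$. Thus (A) and (B) are false.

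**Theorem 2.** For every $m\ge3$ there are a norm on $\mathbb C^{2m+1}$, a normalized starlike map of its unit ball, a unit vector $w$ and a functional $\ell$ supporting $w$ such that
$$\ell(P_m(w))\ge (m-1)^2/12 .$$
By (1), the best constant in (B) therefore has exact order $m^2$.

**Theorem 3.** We have $B_3>3$, and $B_m/m\to\infty$ as $m\to\infty$.

So even Littlewood's theorem fails for $S^0(\mathbb B^2)$. Theorems 1 and 3 extend to all dimensions $n\ge2$ by adjoining identity coordinates. We do not determine the order of $B_m$.

**Conventions.** Throughout,
$$p(\zeta)=\frac{1-\zeta}{1+\zeta},\qquad k(\zeta)=\frac{\zeta}{(1-\zeta)^2},\qquad\text{so that}\quad \zeta\,p\,k'=k .$$
We call $v_T$ a *transition map of duration $T$*. Concatenating vector fields shows that $e^Tf\circ v_T\in S^0$ whenever $f\in S^0$. If $h_t=h$ does not depend on $t$, then $f\circ v_t=e^{-t}f$. In that case $f$ is starlike and $Df\cdot h=f$, and we say that $h$ *generates* $f$.

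## 2. Proof of Theorem 1

On the bidisc, the positivity condition in $\mathcal M$ reads $\operatorname{Re}(h_j/z_j)\ge0$ when $|z_j|=\|z\|_\infty>0$. Put
$$g(z)=\frac{(1-z_1)(z_1-z_2^2)}{1-z_2^2}=\frac{1-z_1^2}{2}-\frac{(1-z_1)^2}{2}\cdot\frac{1+z_2^2}{1-z_2^2}.$$
For $|z_1|=1>|z_2|$ we have
$$\operatorname{Re}\frac{g}{z_1}=\frac{|1-z_1|^2}{2}\operatorname{Re}\frac{1+z_2^2}{1-z_2^2}\ge0 .$$
Apply the minimum principle to $\operatorname{Re}\,(g(\zeta,a\zeta)/\zeta)$ for $|a|<1$, and let $|a|\to1$. This gives $\operatorname{Re}(g/z_1)\ge0$ for $|z_2|\le|z_1|<1$. Hence, for $0\le\lambda\le1$ and $|\varepsilon|=|\varepsilon'|=1$,
$$h=\bigl((1-\lambda)g(z)+\lambda z_1p(\varepsilon z_1),\ z_2p(\varepsilon'z_2)\bigr)\in\mathcal M(\mathbb D^2).$$

Let $f$ be the starlike map generated by $h=z+H_2+H_3+\cdots$. Comparing terms in $Df\cdot h=f$ gives $P_2=-H_2$ and $2P_3=DH_2\cdot H_2-H_3$. With $\alpha=1-\lambda+2\lambda\varepsilon$,
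$$H_2=\bigl(-\alpha z_1^2-(1-\lambda)z_2^2,\ -2\varepsilon'z_2^2\bigr),\qquad (H_3)_1=2\lambda\varepsilon^2z_1^3+2(1-\lambda)z_1z_2^2 .$$
Therefore
$$(P_3)_1=(\alpha^2-\lambda\varepsilon^2)z_1^3+(1-\lambda)(\alpha-1)z_1z_2^2+2(1-\lambda)\varepsilon'z_2^3 .$$
For $\lambda=1/10$ and $\varepsilon=e^{i\pi/3}$ this is
$$(1.02+0.15\sqrt3\,i)\,z_1^3+0.09\sqrt3\,i\,z_1z_2^2+1.8\,\varepsilon'z_2^3 .$$
Take $w_1=1$. Choose a unimodular $w_2$, and then $\varepsilon'$, so that the three terms have the same argument at $w$. The modulus is then $\sqrt{1.1079}+0.09\sqrt3+1.8>3.008$. ∎

## 3. Proof of Theorem 2

Let $H^1$ and $H^\infty$ be the Hardy spaces of the disc, in the variable $\xi$, and let $H_0^\infty=\xi H^\infty$. Write $[F]_j$ for the $j$-th Taylor coefficient of $F$. Put $N=\lfloor (m-1)/2\rfloor$ and
$$\chi(\xi)=\frac{\xi}{N}(1+\xi+\dots+\xi^{N-1})^2,\qquad\text{so that } \|\chi\|_1=1 .$$

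**The vector field.** Give $Y=H_0^\infty\times\mathbb C\times H^1\times\mathbb C$ the norm
$$\|(A,\eta,y,\omega)\|=\max\{\|A\|_\infty,\ |\eta|+\|y\|_1,\ |\omega|\}.$$
On its open unit ball consider the system
$$\dot A=-Ap(A),\qquad\dot\eta=-\eta,\qquad\dot y=-p(A)y+\eta\,\chi(A),\qquad\dot\omega=-\omega+[Ay]_{m-1}.\tag{2}$$
With $a_t=k^{-1}(e^{-t}k)$, the solution is $A_t=a_t\circ A_0$, $\eta_t=e^{-t}\eta_0$, and
$$y_t=e^{-\int_0^tp(A_\tau)d\tau}y_0+\eta_0\int_0^te^{-s}e^{-\int_s^tp(A_\tau)d\tau}\chi(A_s)\,ds,$$
$$\omega_t=e^{-t}\omega_0+\int_0^te^{s-t}[A_sy_s]_{m-1}\,ds .$$
Since $A_s$ is a self-map of the disc fixing $0$, Littlewood's subordination theorem gives $\|\chi(A_s)\|_1\le1$. As $\operatorname{Re}p>0$, it follows that $|\eta_t|+\|y_t\|_1\le|\eta_0|+\|y_0\|_1$. Also $|[A_sy_s]_{m-1}|\le\|y_s\|_1<1$. So the flow preserves the open unit ball of $Y$.

Let $X$ be the quotient of $Y$, with the quotient norm, by the subspace of all $(A,0,y,0)$ with $A,y=O(\xi^m)$. Then $\dim X=2m+1$, and the open unit ball $B$ of $X$ is the image of that of $Y$.

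Because $A(0)=0$ and $\chi(0)=0$, system (2) descends to a polynomial vector field $-h$ on $X$ with $h(0)=0$ and $Dh(0)=I$. Its flow preserves $B$, so by the Schwarz lemma it does not increase norms. Differentiating at $t=0$ gives $h\in\mathcal M(B)$. Let $f$ be the starlike map generated by $h$.

**The coefficient.** Let $w$ be the class of $(\xi,1,0,1)$, and let $\ell$ be the coordinate $\omega$. Then $\|w\|=\|\ell\|=\ell(w)=1$. Starting the flow at $\zeta w$, and using $e^{-\int_s^tp(a_\tau)d\tau}=a_t/a_s$, we find
$$\ell(f(\zeta w))=\lim_{t\to\infty} e^t\omega_t=\zeta+[G]_{m-1}\zeta^m,\qquad G=\int_0^\infty\frac{\chi(a_s)}{a_s}\int_s^\infty e^{t-s}a_t^2\,dt\,ds .$$

Evaluate $G$ at $z\in(0,1)$ and substitute $a=a_t(z)$. We have $dt=-k'(a)\,da/k(a)$, $e^{t-s}=k(a_s)/k(a)$ and $a^2k'(a)/k(a)^2=1-a^2$. So the inner integral equals $k(a_s)(a_s-a_s^3/3)$, and
$$G(z)=\int_0^z\chi(a)\Bigl(1-\frac{a^2}3\Bigr)k'(a)\,da .$$

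The $j$-th coefficient of $(1-a^2/3)k'(a)$ is at least $\frac23(j+1)^2$. The coefficients $[\chi]_d$ are nonnegative, vanish for $d>m-2$, have sum $N$, and are symmetric about $d=N$. Jensen's inequality gives
$$(m-1)[G]_{m-1}\ge\frac23\sum_d[\chi]_d(m-1-d)^2\ge\frac23N(m-1-N)^2\ge\frac{(m-1)^3}{12}.$$
The last step uses $\frac13\le\frac N{m-1}\le\frac12$. ∎

## 4. The third coefficient on the ball

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean, and $S^0=S^0(\mathbb B^2)$. The positivity condition in $\mathcal M$ is $\operatorname{Re}\langle h(z),z\rangle\ge0$. Both classes are invariant under unitary conjugation.

For small real $s$ put $c=\sqrt{1-s^2}$, $b=(c,s)$, $\xi=\langle z,b\rangle$, and
$$K_s(z)=p(\xi)z,\qquad R_s(z)=p(\xi)z-\frac{\xi}{(1+\xi)^2}(z-\xi b).$$
Clearly $K_s\in\mathcal M$. The field $R_s$ comes from an extension operator of [GHKS]. To check that $R_s\in\mathcal M$, we may take $s=0$. For fixed $z_1$, the quantity $\operatorname{Re}\langle R_0,z\rangle$ is affine in $|z_2|^2$. It is nonnegative at $z_2=0$, and at $|z_2|^2=1-|z_1|^2$ it equals $(1-|z_1|^2)^2\operatorname{Re}(1+z_1)/|1+z_1|^4\ge0$.

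For a field $h_t$, let $c_1,c_2,\beta$ be the coefficients of $z_1^2,z_1^3,z_1z_2$ in its first component. Let $\alpha$ be the coefficient of $z_1^2$ in its second component. Regard these as functions of $x=e^{-t}$. Expanding the Loewner equation to third order shows that the coefficient of $z_1^3$ in $f_1$ is
$$-\int_0^1xc_2\,dx+\Bigl(\int_0^1c_1\,dx\Bigr)^2+\iint_{x<x'}\beta(x)\alpha(x')\,dx\,dx'.\tag{3}$$
For our two families the coefficients are:

| | $c_1$ | $c_2$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $K_s$ | $-2c=-2+s^2+O(s^4)$ | $2-2s^2$ | $0$ | $-2s$ |
| $R_s$ | $c^3-3c=-2+O(s^4)$ | $2-2s^4$ | $s-s^3$ | $-s-2s^3$ |

Use $R_s$ for $x>\frac23$, $K_r$ for $\frac13<x<\frac23$, and $R_{-s}$ for $x<\frac13$, where $r=-s/9$. Then (3) equals
$$\Bigl(-1+\frac{r^2}3\Bigr)+\Bigl(4-\frac{4r^2}3\Bigr)-\frac{2rs}9+O(s^4)=3+\frac{s^2}{81}+O(s^4).$$
Hence $B_3>3$.

## 5. No linear bound on the ball

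The linear growth of the coefficients of $k$ comes from its double pole. We will show that in $\mathbb B^2$ a singularity of this kind can be replaced by two copies, each with more than half its strength. This section reduces Theorem 3 to that statement, which is Proposition 5.

Put $u(z)=z/\sqrt{1-z_2^2}$, so that $|u_1|<1$ on $\mathbb B^2$. The field
$$h(z)=\bigl(z_1(p(u_1)-z_2^2),\ z_2(1-z_2^2)\bigr)$$
belongs to $\mathcal M$, because
$$\operatorname{Re}\langle h,z\rangle=|z_1|^2\operatorname{Re}p(u_1)+|z_2|^2-\|z\|^2\operatorname{Re}z_2^2\ge0 .$$
Along its flow $\Psi_\tau$ we have $\dot u_1=-u_1p(u_1)$ and $\dot u_2=-u_2$. Thus $\Psi_\tau$ multiplies both $k(u_1)$ and $u_2$ by $e^{-\tau}$.

Put $D=|k(u_1)|+|u_2|$. Since $|u_1|\le4|k(u_1)|$, we have $\|z\|\le6D(z)$. If $f\in S^0$ is bounded, the Schwarz lemma therefore gives
$$e^\tau\|f(\Psi_\tau(z))\|\le C_f\,D(z)\qquad(\tau\ge0).\tag{4}$$

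On $\mathbb H=\{\operatorname{Re}s>0\}$ let $\sigma(s)=k^{-1}(s^{-2})$. This maps $\mathbb H$ conformally onto $\mathbb D\setminus(-1,0]$, with inverse $\zeta^{-1/2}-\zeta^{1/2}$, and $|\sigma(s)|\le4|s|^{-2}$. For bounded $f\in S^0$ and $x>0$ define
$$L_x(f)=\frac1{2\pi ix}\int_{\operatorname{Re}s=1/x}e^{xs}f(\sigma(s)e_1)\,ds\in\mathbb C^2,\qquad\Lambda=\sup_{f,x}\|L_x(f)\| .$$
For $f=(k(rz_1)/r,z_2)$ and $r\to1$, dominated convergence gives $L_x(f)\to e_1$. Hence $\Lambda\ge1$.

A holomorphic map $\gamma:\mathbb H\to\mathbb B^2$ has a *contact of rate* $\lambda>0$ at $s_0\in i\mathbb R$ if it extends holomorphically near $s_0$, $|\gamma_2(s_0)|<1$, and
$$u_1(\gamma(s))=1-\lambda(s-s_0)+O((s-s_0)^2).$$

**Lemma 4.** Suppose $\gamma$ has such a contact. Fix a bounded $f\in S^0$, a number $x>0$ and a small $\delta>0$. As $X\to\infty$, with $e^\tau=(X/(\lambda x))^2$,
$$\frac{e^\tau}{2\pi iX}\int_{\substack{\operatorname{Re}s=1/X\\|\operatorname{Im}(s-s_0)|<\delta}}e^{Xs}f(\Psi_\tau(\gamma(s)))\,ds=\frac{e^{Xs_0}}{\lambda^2}L_x(f)+o(1).$$

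*Proof.* Substitute $s=s_0+xs'/X$, so that $\operatorname{Re}s'=1/x$. For fixed $s'$, at the point $\Psi_\tau(\gamma(s))$ we have $k(u_1)\to s'^{-2}$ and $u_2\to0$. So this point tends to $\sigma(s')e_1$. Near $s_0$ we have $D(\gamma(s))=O(|s-s_0|^{-2})$, so by (4) the integrand is $O(|s'|^{-2})$. Dominated convergence finishes the proof. ∎

**From $\Lambda$ to coefficients.** Let $w=(1,\pm1)/\sqrt2$ and $\gamma(s)=e^{-s}w$. The function $u_1(\zeta w)=\zeta/\sqrt{2-\zeta^2}$ equals $1$ on $\overline{\mathbb D}$ only at $\zeta=1$, where its derivative is $2$. So $\gamma$ has a contact of rate $2$ at $0$, and $D\circ\gamma$ is bounded for $\delta\le|\operatorname{Im}s|\le\pi$.

Take $X=m$. The $m$-th Taylor term of $e^\tau f\circ\Psi_\tau\in S^0$ satisfies
$$\frac{P_m(w)}m=\frac{e^\tau}{2\pi im}\int_{1/m-i\pi}^{1/m+i\pi}e^{ms}f(\Psi_\tau(\gamma(s)))\,ds=\frac14L_x(f)+o(1),$$
by Lemma 4 and (4). Unitary invariance gives $B_m\ge|\langle P_m(w),w\rangle|$. The two choices of $w$ form an orthonormal basis, so
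$$\liminf_{m\to\infty}\frac{B_m}m\ge\frac{\Lambda}{4\sqrt2}.\tag{5}$$

**Proposition 5.** There are a transition map $\varphi$ of duration $T$, a unitary $V$, and numbers $a,\lambda>0$ with $\lambda^2<2e^T$, such that $\gamma(s)=V\varphi(\sigma(s)e_1)$ has the following properties.

1. It has contacts of rate $\lambda$ at both $ia$ and $-ia$.
2. Outside any neighbourhood of $\{\pm ia\}$, it stays in a compact subset of $\mathbb B^2$.

**Proof of Theorem 3, given Proposition 5.** Fix $f$ and $x$, and let $X,\tau$ be as in Lemma 4. The map
$$F=e^{T+\tau}\,V^{-1}\circ f\circ\Psi_\tau\circ V\circ\varphi$$
is bounded and belongs to $S^0$. Away from $\pm ia$, property 2 and the Schwarz lemma give $D(\gamma(s))\le C|\sigma(s)|\le C\min(1,4|s|^{-2})$. By (4), that part of the line contributes $O(1/X)$ to $L_X(F)$. Applying Lemma 4 at both contacts gives
$$VL_X(F)=\frac{2e^T\cos(aX)}{\lambda^2}L_x(f)+o(1).$$
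Let $X\to\infty$ through multiples of $2\pi/a$, and then take the supremum over $f$ and $x$. We obtain $\Lambda\ge(2e^T/\lambda^2)\Lambda$. Since $\Lambda\ge1$ and $2e^T/\lambda^2>1$, this forces $\Lambda=\infty$. By (5), $B_m/m\to\infty$. ∎

## 6. Proof of Proposition 5

### 6.1. Steering two boundary points

Suppose a map $\varphi$ is holomorphic near a point $b$ of the unit sphere and sends $b$ to the sphere. It has *dilation* $\lambda$ at $b$ if $d\|\varphi\|^2=\lambda\,d\|z\|^2$ there.

Let $b(t)$, $0\le t\le T$, be a path on the sphere, and put $b_1=b$, $b_2=\bar b$. We say that the path is *realized at cost $J$* if there is a transition map of duration $T$ which, for $j=1,2$:

- extends holomorphically near $b_j(0)$ and sends it to $b_j(T)$;
- has dilation $e^{(T+J)/2}$ at $b_j(0)$.

Costs add under concatenation.

We use the following vector fields. Let $n\in\{2,3\}$, and let $\pi:\mathbb C^n\to\mathbb C^2$ be the orthogonal projection. Let $\Omega:\mathbb C^n\times\mathbb C^n\to\mathbb C^n$ be bilinear with $\|\Omega(z,x)\|\le\|z\|\|x\|$, and write $\Omega_z=\Omega(z,\cdot)$. For $z\in\mathbb B^2$ put
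$$x(z)=(I+\Omega_z)^{-1}z,\qquad h(z)=\pi(I-\Omega_z)x(z).$$
Then $h(z)=z+O(\|z\|^2)$, and
$$\operatorname{Re}\langle h,z\rangle=(1-\|z\|^2)\|x(z)\|^2+\Bigl[\|z\|^2\|x(z)\|^2-\|\Omega_zx(z)\|^2\Bigr].\tag{6}$$
The bracket is nonnegative wherever it is defined, even outside the ball. In particular $h\in\mathcal M$.

Now let $b$ be $C^1$ and let $\Omega$ depend continuously on $t$. Suppose that at each time $I+\Omega_{b_j}$ is invertible, and that there are vectors $x_1,x_2,y_1,y_2$, all of the same length, with
$$x_j+y_j=b_j,\qquad\pi(y_j-x_j)=\dot b_j,\qquad\Omega(b_j,x_j)=y_j.\tag{7}$$
Then $h_t$ is holomorphic near $b_j$, $x(b_j)=x_j$, and $\dot b_j=-h_t(b_j)$. The bracket in (6) vanishes at $b_j$. Being nonnegative, it also has zero differential there. Differentiate the identity
$$\frac{d}{dt}(1-\|v_t\|^2)=2\operatorname{Re}\langle h_t(v_t),v_t\rangle$$
with respect to the initial point at $b_j(0)$. This shows that the dilation is $\exp\int2\|x_j\|^2dt$. So the path is realized at cost
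$$J=\int_0^T(4\|x_1\|^2-1)\,dt.\tag{8}$$

Write $z\cdot w=z_1w_1+z_2w_2$, and set
$$\rho=b\cdot b=\langle b_1,b_2\rangle,\qquad E=\frac{1+\rho}{1-\rho}\,\dot\rho+\rho+\dot b\cdot\dot b .$$
The next proof uses the "lurking isometry" idea from Pick interpolation [AM].

**Lemma 6.** Let $b$ be a $C^1$ path on the sphere with $\rho\ne1$. At times when $|\rho|=1$, assume that $E=0$ and that $b,\dot b$ are linearly independent over $\mathbb C$. Then $b$ is realized at cost $\int(\|\dot b\|^2+|E|)\,dt$.

*Proof.* Choose continuous functions $\eta_1,\eta_2$ with $|\eta_j|^2=|E|$ and $\eta_1\bar\eta_2=-E$. In $\mathbb C^3$ put
$$x_j=\tfrac12(b_j-\dot b_j-\eta_je_3),\qquad y_j=\tfrac12(b_j+\dot b_j+\eta_je_3).$$
All four vectors have squared length $\frac14(1+\|\dot b\|^2+|E|)$, and
$$4\bigl(\langle y_1,y_2\rangle-\rho\langle x_1,x_2\rangle\bigr)=(1-\rho)(E+\eta_1\bar\eta_2)=0 .$$
So the pairs $(b_j\otimes x_j)$ and $(y_j)$ have the same Gram matrix. Let $U$ be the partial isometry with initial space $\operatorname{span}(b_j\otimes x_j)$ and $U(b_j\otimes x_j)=y_j$. Then $\Omega(z,x)=U(z\otimes x)$ satisfies (7).

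We check that $I+\Omega_{b_1}$ is invertible; the case of $b_2$ is symmetric.

- Suppose $|\rho|<1$ and $\Omega_{b_1}e=-e$. Then $b_1\otimes e$ lies in the initial space. Since $b_1,b_2$ are independent, $e$ is a multiple of $x_1$. As $(I+\Omega_{b_1})x_1=b_1\ne0$, we get $e=0$.
- Suppose $|\rho|=1$. Then $b_1=\rho b_2$ and $\eta_j=0$. The operator $I+\Omega_{b_1}$ sends $x_1,x_2,e_3$ to $\rho(x_2+y_2)$, $x_2+\rho y_2$, $e_3$. These are independent because $\rho\ne1$ and $x_2,y_2$ form a basis of $\mathbb C^2$.

In both cases the initial space has dimension two, so $U$ is continuous in $t$. Now apply (8). ∎

**Lemma 7.** Let $e,e'$ be an orthonormal basis of $\mathbb R^2$, and put $\beta(\alpha)=e\cos\alpha+ie'\sin\alpha$. If $0<\alpha_0<\alpha_1<\pi/4$, there are paths from $\beta(\alpha_1)$ to $\beta(\alpha_0)$ that are realized at arbitrarily small cost.

*Proof.* Let $b=\beta(\alpha(t))$ with $\dot\alpha=-\tan\delta$, where $\delta>0$ is small. Put $x_j=\frac12(b_j-\dot b_j)$ and $y_j=\frac12(b_j+\dot b_j)$. Then
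$$x_1=\frac{\beta(\alpha+\delta)}{2\cos\delta},\qquad y_1=\frac{\beta(\alpha-\delta)}{2\cos\delta},$$
and $x_2,y_2$ are their conjugates. Let hats denote normalization. The inner products of the pairs $(b_j)$, $(\hat x_j)$, $(\hat y_j)$ are
$$\cos2\alpha,\qquad\cos(2\alpha+2\delta),\qquad\cos(2\alpha-2\delta).$$
Write these as $a_1a_2$, $a_2a_3$, $a_1a_3$ with $a_i>0$. As $\delta\to0$, each $a_i$ tends uniformly to $\sqrt{\cos2\alpha}$. So $a_i<1$ for small $\delta$.

Choose unit vectors $p_j,q_j,r_j\in\mathbb R^2$, continuously in $t$, with $p_1\cdot p_2=a_1$, $q_1\cdot q_2=a_2$ and $r_1\cdot r_2=a_3$. Give the $2\times2$ matrices the Hilbert–Schmidt norm. The formulas
$$I_1b_j=p_jq_j^{\mathsf T},\qquad I_2\hat x_j=q_jr_j^{\mathsf T},\qquad I_3\hat y_j=p_jr_j^{\mathsf T}$$
define linear isometries of $\mathbb C^2$ into this space.

Put $\Omega(z,x)=I_3^*\bigl((I_1z)(I_2x)\bigr)$. This is contractive, because the Hilbert–Schmidt norm is submultiplicative, and it satisfies (7). If $\|\Omega_{b_j}x\|=\|x\|$, then the columns of $I_2x$ are multiples of $q_j$, so $x$ is a multiple of $x_j$. As in Lemma 6, $I+\Omega_{b_j}$ is therefore invertible. By (8), the cost is $(\alpha_1-\alpha_0)\tan\delta$. ∎

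### 6.2. An explicit path

Let $\theta_0=\arctan\frac12$. Note that
$$\log(1+\cos\theta_0)=\log(1+2/\sqrt5)>0.638 .\tag{9}$$

**Lemma 8.** There is a $C^1$ path $b$ on the sphere, defined on a half-open time interval, with the following properties.

- It starts at $e^{i\theta_0}e_1$, and $b(0),\dot b(0)$ are independent over $\mathbb C$.
- $E\equiv0$, and $|\rho|$ decreases strictly from $1$ to $0$.
- $\int\|\dot b\|^2dt<0.633$.

*Proof.* **The equations.** For $0\le\phi<\pi/4$ write
$$b=e^{i\theta}\bigl[\cos\phi\,(\cos\psi,\sin\psi)+i\sin\phi\,(-\sin\psi,\cos\psi)\bigr].$$
Put
$$c=\sec2\phi,\qquad g=\tan2\phi,\qquad\Delta=c^2+1-2c\cos2\theta .$$
Define $\nu,\kappa,\mu,K$ by
$$\dot\phi=\nu,\qquad\dot\theta=c\kappa\nu,\qquad\dot\psi=\mu+\dot\theta\sin2\phi,\qquad K=1+\kappa^2 .$$
Direct calculation gives $\rho=e^{2i\theta}/c$, $\|\dot b\|^2=K\nu^2+\mu^2$, and
$$\frac{1+\rho}{1-\rho}=\frac{g^2+2ic\sin2\theta}\Delta,\qquad \dot\rho=2\nu(i\kappa-\sin2\phi)e^{2i\theta},$$
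$$\dot b\cdot\dot b=\Bigl(\frac{\dot\psi^2-\dot\theta^2-\nu^2}{c}+2i\mu\nu\Bigr)e^{2i\theta}.$$
Take first the imaginary and then the real part of $e^{-2i\theta}E$. For $\nu>0$, the equation $E=0$ becomes
$$\mu=\frac{g(2\sin2\theta-\kappa g)}\Delta,\qquad K\nu^2+2Q\nu=1+\mu^2,\qquad\text{where } Q=\frac{Kg^3+2\kappa\sin2\theta}\Delta.\tag{10}$$

We choose
$$\kappa=\sin2\theta\cdot\min(1,2/g).$$
The equation $d\theta/d\phi=c\kappa$ with $\theta(0)=\theta_0$ determines $\theta(\phi)\in[\theta_0,\pi/2)$. Then (10) determines $\mu$ and a positive root $\nu$, both continuous in $\phi$. Finally, $dt=d\phi/\nu$ and $\psi(0)=0$ determine the path. The first two properties follow; the independence at $t=0$ comes from $\nu>0$.

Put $M=\mu^2$ and $R=\sqrt{Q^2+K(1+M)}$. Solving (10) for $\nu$ gives
$$\int\|\dot b\|^2dt=\int_0^{\pi/4}\Phi\,d\phi,\qquad\Phi=K\nu+\frac M\nu=\frac{(1+2M)R-Q}{1+M}.$$

**The range $g\ge2$.** Here $\mu=0$, so
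$$\Phi=K\nu\le\frac K{2Q}\le\frac\Delta{2g^3}\le\frac{(c+1)^2}{2g^3}.$$
Since $dc=2cg\,d\phi$ and $g^2=c^2-1$, this range contributes at most
$$\frac14\int_{\sqrt5}^\infty\frac{dc}{c(c-1)^2}=\frac14\Bigl(\frac1{\sqrt5-1}-\log\frac{\sqrt5}{\sqrt5-1}\Bigr)<0.0541.\tag{11}$$

**The range $g\le2$.** Write $g=\sinh l$ and $c=\cosh l$. The equation for $\theta$ integrates to $\tan\theta=\frac12e^l$. Put
$$\xi=-\cos2\theta=\tanh(l-\log2)=\frac{5g-3c}{5c-3g}.$$
Then $\kappa^2=1-\xi^2$, $K\le2$, $\Delta=(c+\xi)^2+\kappa^2$ and $Q=(Kg^3+2\kappa^2)/\Delta$. We need four estimates.

*(a) $Q\le5/2$.* The convex function $5c-3g$ of $g$ is at most $16/3$ on $[0,2]$. Hence
$$\xi+\frac35=\frac{16g}{5(5c-3g)}\ge\frac35g .$$
Also $c\ge\frac35+\frac45g$. So $c+\xi\ge\frac75g$, and $Kg^3\le4g^2\le\frac52(c+\xi)^2$. This gives $Q\le5/2$.

*(b) $Q\ge1$.* We have
$$\Delta(Q-1)=2g^3-g^2-2c\xi-\xi^2(2+g^3).$$

If $g\le\frac34$, then $-\frac35\le\xi\le0$, so the last two terms sum to at least $|\xi|/2$. This settles $\frac12\le g\le\frac34$. For $g\le\frac12$, use in addition $|\xi|\ge\frac15$ and $g^2-2g^3\le\frac1{27}$.

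If $g=\frac34+d$ with $0\le d\le\frac54$, then
$$0\le\xi\le2\tanh\frac{l-\log2}2=\frac{2d}{c+5/4}.$$
Using $\frac54\le c\le\frac54+d$ and $3g^2\le(c+\frac54)^2$, we get
$$2c\xi\le2d+0.8d^2,\qquad2\xi^2\le1.28d^2,\qquad\xi^2g^3\le d^2+\tfrac43d^3 .$$
Since $2g^3-g^2=\frac9{32}+\frac{15}8d+\frac72d^2+2d^3$, it follows that $\Delta(Q-1)\ge\frac9{32}-\frac d8>0$.

*(c) Bounds for $M$.* Let $a=\tan\phi\in[0,(\sqrt5-1)/2]$. Then
$$0\le\mu=\frac{4a(1-a^2)(1-a-a^2)}{(1+a)^2+4a^4(1-a)^2}\le4a(1-a)^3(1-a^3),$$
because $\frac{1-a-a^2}{1+a}=(1-a)^2-\frac{a^3}{1+a}\le(1-a)^2(1-a^3)$. In particular $M\le(27/64)^2<0.18$.

Since $d\phi=da/(1+a^2)$ and $1-a^3\le(1-a^2)(1+a^2)$,
$$\int_{g\le2}M\,d\phi\le16\int_0^1a^2(1-a)^6(1-a^2)(1-a^3)\,da=16\Bigl(\frac1{252}-\frac1{2310}-\frac1{5544}+\frac1{24024}\Bigr)<0.0544 .$$

*(d) $\Phi\le\frac34+3M$.* Since $K\le2$, it suffices to show that
$$Q+(1+M)\bigl(\tfrac34+3M\bigr)-(1+2M)\sqrt{Q^2+2+2M}\ge0 .$$
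The left side is concave in $Q$, so by (a) and (b) we need only check $Q=1$ and $Q=\frac52$.

- At $Q=1$ the square root is at most $1.735+0.56M$. So the left side is at least $0.015-0.28M+1.88M^2$, which is positive.
- At $Q=\frac52$ the square root is at most $2.94$. So the left side is at least $0.31-2.13M+3M^2$, which is positive for $M\le0.18$.

**The total.** Combining (c), (d) and (11),
$$\int\|\dot b\|^2dt<\tfrac38\arctan2+3(0.0544)+0.0541<0.4152+0.1632+0.0541<0.633 .\qquad∎$$

### 6.3. Assembling the map

We compose four transition maps. Let $\zeta_\pm=e^{\pm i\theta_0}$.

**Step 1.** For a short time use the field $q(z_1)z$, where
$$q(\zeta)=\frac{1-2\zeta\cos\theta_0+\zeta^2}{1-\zeta\cos\theta_0},\qquad\operatorname{Re}q(e^{i\theta})=\frac{2(\cos\theta-\cos\theta_0)^2}{|e^{i\theta}-\cos\theta_0|^2}.$$
This field belongs to $\mathcal M$ and is holomorphic on the closed ball. Its flow fixes $\zeta_\pm e_1$ and moves every other point of $\overline{\mathbb D}e_1$ into $\mathbb De_1$. The two dilations are equal by symmetry, and the cost tends to zero with the duration.

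**Step 2.** Follow the path of Lemma 8 until $|\rho|$ is very small. By Lemma 6 the cost is less than $0.633$.

**Step 3.** Every unit vector with $b\cdot b=0$ has the form $(e+ie')/\sqrt2$ with $e,e'$ real and orthonormal. So the endpoint of Step 2 is as close as we wish to a point $\beta(\alpha_1)$ of Lemma 7, with $\alpha_1<\pi/4$. Join the two points by a great-circle arc at unit speed. Along this arc $\|\dot b\|^2+|E|$ is bounded, so by Lemma 6 the cost is arbitrarily small.

**Step 4.** By Lemma 7, move to $\beta(\alpha_0)$, with $\alpha_0>0$ small, at arbitrarily small cost.

Let $\varphi$ be the composite, $T$ its duration and $J$ the total cost. By (9) we can arrange that
$$e^J<(1+\cos\theta_0)\cos^2\alpha_0.\tag{12}$$
Let $V$ be the unitary map with $Ve=e_1$ and $V(ie')=e_2$. Then $V\varphi(\zeta_\pm e_1)=(\cos\alpha_0,\pm\sin\alpha_0)$. At both of these points, $u_1=1$ and $d|u_1|^2=d\|z\|^2/\cos^2\alpha_0$.

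Put $a=2\sin(\theta_0/2)$. The map $\sigma$ extends across the points $\mp ia$ and sends them to $\zeta_\pm$. Near them it maps the imaginary axis into the unit circle, and $|\sigma'(\pm ia)|=1/\cos(\theta_0/2)$. By the chain rule, $\gamma=V\varphi(\sigma e_1)$ has contacts at $\pm ia$ of rate
$$\lambda=\frac{e^{(T+J)/2}}{\cos(\theta_0/2)\cos\alpha_0}.$$
Inequality (12) says exactly that $\lambda^2<2e^T$. Property 2 follows from Step 1. This proves Proposition 5 and completes the proof of Theorem 3. ∎
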